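\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gmin}{g_{\min}}
\newcommand{\gmax}{g_{\max}}

\title[A Short Proof of Riemann-Roch for Sub-Lattices of $A_n$]{A Short Proof of Riemann-Roch \\ for Sub-Lattices of the Root Lattice $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini and Manjunath (\emph{Electronic Journal of Combinatorics}, 17: R124, 2010) proved a Riemann-Roch inequality for reflection invariant sub-lattices of $A_n$, and characterised the sub-lattices with a Riemann-Roch formula. We give a short, self-contained proof of both results. The critical points of the simplicial distance function are found by rounding coordinates down, and a new choice of the canonical point reduces the inequality to a single estimate. This choice also raises the lower bound from $3\gmin-2\gmax-1$ to $\gmin-1$, after which both bounds are attained.
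\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riemann-Roch theorem of Baker and Norine~\cite{BN} for a finite graph can be read as a statement about the lattice spanned by the rows of its Laplacian. Amini and Manjunath~\cite{AM} asked which other lattices satisfy such a theorem, and answered the question in terms of the local maxima of a distance function. The aim of this paper is to prove their theorem, in a slightly stronger form, directly from the definitions.

\subsection{Linear Systems and the Rank Function}
Let $n\geq 1$. The degree $\deg(x)$ of a point $x\in\R^{n+1}$ is the sum of its coordinates, and the root lattice $A_n$ is the group of points of degree zero in $\Z^{n+1}$. Throughout, $L$ is a sub-lattice of $A_n$ of rank $n$. The \emph{linear system} and the \emph{rank} of $D\in\Z^{n+1}$ are
\begin{align*}
|D|&=\{\,E\in\Z^{n+1}\ |\ E\geq 0,\ E-D\in L\,\},\\
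r(D)&=\min\{\,\deg(E)\ |\ E\in\Z^{n+1},\ E\geq 0,\ |D-E|=\emptyset\,\}-1 .
\end{align*}
When $L$ is the Laplacian lattice of a graph, $D$ is a configuration of chips, and $r(D)\geq 0$ means that some sequence of chip-firings clears all debts.

\subsection{The Riemann-Roch Theorem for Sub-Lattices of $A_n$}
Two integers $\gmin\leq\gmax$, the min- and max-genus, are attached to $L$ in~\cite{AM}. The lattice is \emph{uniform} if they are equal. It is \emph{reflection invariant} if the set of local maxima of the simplicial distance to $L$ is centrally symmetric. We recall these notions in Definitions~\ref{def:genus}, \ref{def:crit} and~\ref{def:refl}, and prove the following two theorems.

\begin{theo}[Weak Riemann-Roch]\label{thm:weak}
If $L$ is reflection invariant, then there is a point $K\in\Z^{n+1}$ of degree $\gmin+\gmax-2$ such that
\[
\gmin-1\ \leq\ r(K-D)-r(D)+\deg(D)\ \leq\ \gmax-1\qquad\text{for all } D\in\Z^{n+1}.
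\]
Each of the two bounds is attained for some $D$.
\end{theo}

This contains \cite[Theorem 1.3]{AM}, which has the same hypothesis and the same upper bound, and the lower bound $3\gmin-2\gmax-1\leq\gmin-1$. The next statement combines Theorems 1.4 and 5.5 of~\cite{AM}.

\begin{theo}[Riemann-Roch]\label{thm:RR}
For an integer $g$, the following are equivalent.
\begin{itemize}
\item[(i)] $L$ is reflection invariant and $\gmin=\gmax=g$.
\item[(ii)] There is a point $K\in\Z^{n+1}$ such that $r(K-D)-r(D)+\deg(D)=g-1$ for all $D\in\Z^{n+1}$.
\end{itemize}
Any point $K$ as in \emph{(ii)} has degree $2g-2$.
\end{theo}

\subsection{Comparison with Earlier Proofs}
We know of two proofs of the theorem of Amini and Manjunath: the original one, and that of Asadi and Backman~\cite[Section 2]{AB}, which also allows a weighted degree. Both proceed in two steps.

The first and longer step matches the local maxima of the distance function with the extremal points of a set $\Sigma(L)\subset\Z^{n+1}$. Both papers introduce a closed real version of $\Sigma(L)$ and study its local extrema, by feasible directions and Voronoi cells in~\cite[Sections 3 and 4]{AM}, and by lattice points on the facets of simplices in~\cite[Section 2.2]{AB}. They show that these extrema are integral, and then compare them with the discrete extremal points and with the local maxima. We replace all of this by a one-line observation on integer parts (Lemma~\ref{lem:floor}), from which each of the two inclusions follows in a few lines. Passing between an integer problem and a lattice-free simplex is an old idea, familiar from Kannan's work on the Frobenius problem~\cite{Kan}.

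The second step writes the rank as a minimum over extremal points, constructs an involution of these points, and estimates the difference of two minima from above and from below. We use instead the exchange argument known for graphs, which proves one bound and gets the other by replacing $D$ with $K-D$. It is due to Cori and Le Borgne~\cite{CL}, following~\cite{BN}; see also \cite[Section 4]{HT} and \cite[Section 3]{MP}. That argument requires the sum $\nu+\bar\nu$ of an extremal point and its reflection to be constant, whereas reflection invariance determines this sum only up to a multiple of $(1,\dots,1)$. The new ingredient here is a choice of $K$ which overcomes this difficulty.

The bounds of Theorem~\ref{thm:weak} were known when $\nu+\bar\nu$ is constant~\cite[Remark 5.2]{AM}. Analogous bounds appear for monomial ideals in~\cite[Section 3]{MS} and for Eulerian digraphs in~\cite[Theorem 4.1]{HT}. For a general reflection invariant lattice, \cite[Theorem 2.22]{AB} obtains the lower bound $\gmin-1$, but with the upper bound $3\gmax-2\gmin-1$. We have not found in the literature a point $K$ which satisfies both bounds in this generality.

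\subsection{Organisation of the Paper}
Section~\ref{sec:prel} sets up the Sigma-Region and the two genera. Section~\ref{sec:crit} determines the critical points, and Section~\ref{sec:RR} proves Theorems~\ref{thm:weak} and~\ref{thm:RR}. These three sections use no outside result. Section~\ref{sec:ex} treats Laplacian lattices and a non-uniform example. Section~\ref{sec:concl} explains a correction to the definition of extremal points printed in~\cite{AM}. Numbered references follow the arXiv versions.

\subsection*{Basic Notations}
We write $e_0,\dots,e_n$ for the standard basis of $\R^{n+1}$ and $\one$ for their sum. Inequalities between points are coordinate-wise, and $y$ \emph{dominates} $x$ if $y\geq x$. The integer part $\lfloor x\rfloor$ and the positive part $x^+$ are also taken coordinate-wise. The hyperplane of points of degree zero is $H_0$, and $\pi_0(x)=x-\frac{\deg(x)}{n+1}\one$ is the projection onto it.

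\section{Preliminaries}\label{sec:prel}

\subsection{The Sigma-Region}

\begin{defi}
The \emph{Sigma-Region} of $L$ is $\Sigma(L)=\{\,x\in\Z^{n+1}\ |\ x\nleq p\ \text{ for all } p\in L\,\}$.
\end{defi}

This set is invariant under translation by $L$. It contains every integral point which has positive degree or which dominates a point of $\Sigma(L)$. Moreover $|D|=\emptyset$, that is $r(D)=-1$, exactly when $-D\in\Sigma(L)$. The definition of the rank therefore reads
\begin{equation}\label{eq:rank}
r(D)+1=\min\{\,\deg(E)\ |\ E\geq 0,\ E-D\in\Sigma(L)\,\}.
\end{equation}

\subsection{Extremal Points and the Min- and Max-Genus}

\begin{defi}\label{def:ext}
A point of $\Sigma(L)$ is \emph{extremal} if it dominates no other point of $\Sigma(L)$. The set of extremal points is denoted by $\Ext(L)$.
\end{defi}

Equivalently, the extremal points are the local minima of the degree on $\Sigma(L)$, where neighbours are points at $\ell_1$-distance one (see Section~\ref{sec:def}).

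\begin{lemm}\label{lem:dom}
The degree is bounded below on $\Sigma(L)$, and each $x\in\Sigma(L)$ dominates an extremal point.
\end{lemm}

\begin{proof}
Let $N$ be the index of $L$ in $A_n$. Round $x_1,\dots,x_n$ up to multiples $p_1,\dots,p_n$ of $N$, and put $p_0=-(p_1+\dots+p_n)$. Then $p\in NA_n\subseteq L$. Since $x\nleq p$, we have $x_0>p_0$, and so $\deg(x)=\deg(x-p)>-nN$. Among the points of $\Sigma(L)$ dominated by $x$ there is thus one of least degree, and it is extremal.
\end{proof}

An extremal point $\nu$ has degree at most one, since $\nu-e_0\notin\Sigma(L)$. So the following two integers are well defined.

\begin{defi}\label{def:genus}
The \emph{min-genus} and the \emph{max-genus} of $L$ are
\[
\gmin=\min_{\nu\in\Ext(L)}\bigl(1-\deg(\nu)\bigr),\qquad \gmax=\max_{\nu\in\Ext(L)}\bigl(1-\deg(\nu)\bigr).
\]
\end{defi}

\section{Critical Points of the Simplicial Distance Function}\label{sec:crit}

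For $x\in\R^{n+1}$, let
\[
h(x)=\min_{p\in L}\ \max_{0\leq i\leq n}\ (x_i-p_i).
\]
The minimum exists because, for each real $s$, only finitely many points of $A_n$ dominate $x-s\one$. The restriction of $h$ to $H_0$ is the simplicial distance function $h_{\triangle,L}$ of~\cite{AM}.

\begin{defi}\label{def:crit}
The set $\Crit(L)$ of \emph{critical points} of $L$ is the set of local maxima of the restriction of $h$ to $H_0$.
\end{defi}

Clearly $h(x+s\one)=h(x)+s$ for real $s$. In particular,
\begin{equation}\label{eq:proj}
h(\pi_0(x))=h(x)-\frac{\deg(x)}{n+1}.
\end{equation}

\begin{lemm}\label{lem:floor}
For $x\in\R^{n+1}$, we have $h(x)\geq 1$ if and only if $\lfloor x\rfloor\in\Sigma(L)$.
\end{lemm}

\begin{proof}
Both conditions say that for each $p\in L$ there is an index $i$ with $x_i\geq p_i+1$.
\end{proof}

\begin{lemm}\label{lem:crit}
$\Crit(L)=\pi_0(\Ext(L))$.
\end{lemm}

\begin{proof}
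Let $\nu\in\Ext(L)$, and let $u\in H_0$ be non-zero with all $|u_i|<1$. As $u$ has a negative coordinate, $\lfloor\nu+u\rfloor$ is dominated by $\nu$ and different from $\nu$, so it is not in $\Sigma(L)$. Lemma~\ref{lem:floor} gives $h(\nu+u)<1\leq h(\nu)$. By~\eqref{eq:proj}, $h(\pi_0(\nu)+u)<h(\pi_0(\nu))$. Hence $\pi_0(\nu)$ is critical.

Conversely, let $c\in\Crit(L)$ and put $x=c+(1-h(c))\one$, so that $h(x)=1$. By Lemmas~\ref{lem:floor} and~\ref{lem:dom}, $x$ dominates an extremal point $\nu$. Suppose that $x\neq\nu$. Every point $y\neq x$ of the segment $[\nu,x]$ satisfies $\deg(y)<\deg(x)$ and $\lfloor y\rfloor\geq\nu$. Thus $h(y)\geq 1=h(x)$ by Lemma~\ref{lem:floor}, and $h(\pi_0(y))>h(c)$ by~\eqref{eq:proj}. For $y$ close to $x$, this contradicts the local maximality of $c$. Hence $x=\nu$ and $c=\pi_0(\nu)$.
\end{proof}

\section{Riemann-Roch Theorem for Reflection Invariant Sub-Lattices}\label{sec:RR}

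\begin{defi}\label{def:refl}
$L$ is \emph{reflection invariant} if $-\Crit(L)=\Crit(L)+t$ for some $t\in\R^{n+1}$.
\end{defi}

This equality says that the involution $c\mapsto -t-c$ sends $\Crit(L)$ into itself. By Lemma~\ref{lem:crit}, it is equivalent to the following condition:
\begin{equation}\label{eq:refl}
\text{for each }\nu\in\Ext(L)\text{ there is }\bar\nu\in\Ext(L)\text{ with }\pi_0(\nu+\bar\nu)=-t.
\end{equation}
Given a point $K\in\Z^{n+1}$, we abbreviate $\rho(D)=r(K-D)-r(D)+\deg(D)$. Whatever $K$ is, the ranks cancel in the sum
\begin{equation}\label{eq:sym}
\rho(D)+\rho(K-D)=\deg(K).
\end{equation}

\subsection{The Riemann-Roch Inequality: Proof of Theorem~\ref{thm:weak}}
Assume~\eqref{eq:refl}.

\medskip
\noindent\textbf{Construction of the Canonical Point.}
The sums $\nu+\bar\nu$ are integral and have the same projection, so they differ from each other by integer multiples of $\one$. Let $P$ be one of them. Choose $B\in\Z^{n+1}$ of degree $\deg(P)+\gmin+\gmax-2$ whose coordinates differ from each other by at most one, and define
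\[
K=B-P.
\]
Then $\deg(K)=\gmin+\gmax-2$. For each $\nu\in\Ext(L)$, the coordinates of $K+\nu+\bar\nu$ are again integers which differ by at most one, so no two of them have opposite signs:
\begin{equation}\label{eq:sign}
K+\nu+\bar\nu\leq 0\qquad\text{or}\qquad K+\nu+\bar\nu\geq 0.
\end{equation}

\medskip
\noindent\textbf{Proof of the Inequality.}
Let $D\in\Z^{n+1}$. By~\eqref{eq:rank} and Lemma~\ref{lem:dom}, we can write
\[
E-D=\nu+F,\qquad\text{with }\ \nu\in\Ext(L),\quad E,F\geq 0,\quad \deg(E)=r(D)+1.
\]
Put $C=(K+\nu+\bar\nu)^+$. The point
\[
(F+C)-(K-D)=E+(C-K-\nu)
\]
dominates $\bar\nu$, so it lies in $\Sigma(L)$. Therefore~\eqref{eq:rank} gives $r(K-D)+1\leq\deg(F)+\deg(C)$. Since $\deg(F)=r(D)+1-\deg(D)-\deg(\nu)$, this means that
\[
\rho(D)\leq\deg(C)-\deg(\nu).
\]
In the first case of~\eqref{eq:sign}, the right-hand side is $-\deg(\nu)\leq\gmax-1$. In the second case it is $\deg(K)+\deg(\bar\nu)\leq\deg(K)+1-\gmin=\gmax-1$. So $\rho(D)\leq\gmax-1$ for all $D$, and~\eqref{eq:sym} yields
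\[
\rho(D)=\deg(K)-\rho(K-D)\geq\gmin-1.
\]

Finally, take $\nu\in\Ext(L)$ of degree $1-\gmax$. As $r(-\nu)=-1\leq r(K+\nu)$, we have $\rho(-\nu)\geq\gmax-1$. The upper bound is thus attained at $-\nu$, and by~\eqref{eq:sym} the lower bound is attained at $K+\nu$.\qed

\begin{rema}\label{rem:K}
If $L$ is uniform, then $\deg(B)=0$. This forces $B=0$, and $K=-P$ is the usual canonical point.
\end{rema}

\subsection{The Riemann-Roch Formula: Proof of Theorem~\ref{thm:RR}}
Theorem~\ref{thm:weak} shows that (i) implies (ii). For the converse, which is close to the arguments of \cite[Theorem 2.2]{BN} and \cite[Theorem 5.5]{AM}, assume that $\rho$ is constant equal to $g-1$. By~\eqref{eq:sym}, $\deg(K)=2g-2$.

Let $\nu\in\Ext(L)$. By~\eqref{eq:rank}, there is $E\geq0$ of degree $r(K+\nu)+1$ with $E-K-\nu\in\Sigma(L)$. As $r(-\nu)=-1$, the equation $\rho(-\nu)=g-1$ reads $\deg(E-\nu)=g-1$. The equation $\rho(E-\nu)=g-1$ then gives
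\[
r(E-\nu)=r(K+\nu-E)=-1.
\]
So $\nu-E\in\Sigma(L)$, and $E=0$ because $\nu$ is extremal.

It follows that every extremal point $\nu$ has degree $1-g$, that is, $\gmin=\gmax=g$. It also follows that $\bar\nu=-K-\nu$ belongs to $\Sigma(L)$. This point has degree $1-g$, so it equals the extremal point which it dominates by Lemma~\ref{lem:dom}. Hence~\eqref{eq:refl} holds with $t=\pi_0(K)$.\qed

\section{Examples}\label{sec:ex}

\subsection{Laplacian Lattices of Connected Graphs}
For completeness, we check the hypotheses of Theorem~\ref{thm:RR} for graphs. The argument in this subsection is not new. The points attached to orderings come from~\cite{BN}, and the use of last firing times from \cite{BLS,BL}, in the form given in~\cite[Section 3]{HT}.

Let $G$ be a connected multi-graph without loops, with vertices $0,\dots,n$ and $m$ edges. Let $b_{ij}$ be the number of edges between $i$ and $j$, and $\delta_i$ the degree of $i$. The Laplacian $Q$ is given by $(Qz)_i=\sum_j b_{ij}(z_i-z_j)$, and $L_G=Q(\Z^{n+1})$ is a sub-lattice of $A_n$ of rank $n$. For a total order $\prec$ on the vertices, define $\nu^\prec\in\Z^{n+1}$ by
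\[
\nu^\prec_i=1-\sum_{j\prec i}b_{ij}.
\]

\begin{theo}\label{thm:graph}
$\Ext(L_G)$ consists of the points $\nu^\prec+p$, for $\prec$ a total order and $p\in L_G$.
\end{theo}

\begin{proof}
Given $z\in\Z^{n+1}$, let $i$ be the $\prec$-first vertex at which $z$ is minimal. Then $(Qz)_i\leq-\sum_{j\prec i}b_{ij}<\nu^\prec_i$. This shows that $\nu^\prec\in\Sigma(L_G)$.

Now let $x\in\Sigma(L_G)$. Since $x\nleq0$, some vertex $i$ has $x_i\geq1$. Fire it, that is, replace $x$ by $x-Qe_i$. The new point is in $\Sigma(L_G)$, so we can repeat this forever. A coordinate $x_i$ decreases only when $i$ fires, and is at least $1-\delta_i$ just afterwards. The coordinates are therefore bounded below, and also above since their sum is constant. So the neighbours of a vertex which fires infinitely often do the same, and by connectivity every vertex fires. Stop once this has happened, and let $\prec$ order the vertices by the time of their last firing. The current point $x'\in x+L_G$ satisfies
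\[
x'_i\geq 1-\delta_i+\sum_{j\succ i}b_{ij}=\nu^\prec_i\qquad\text{for all } i.
\]

Thus every point of $\Sigma(L_G)$ dominates one of the points $\nu^\prec+p$. These points lie in $\Sigma(L_G)$ and all have degree $n+1-m$, so they are exactly its minimal elements.
\end{proof}

\begin{coro}[Baker-Norine~\cite{BN}]
The lattice $L_G$ is uniform and reflection invariant. The Riemann-Roch formula holds with $g=m-n$ and $K_G=(\delta_0-2,\dots,\delta_n-2)$.
\end{coro}

\begin{proof}
The extremal points have degree $n+1-m$. If $\succ$ is the order opposite to $\prec$, then $(\nu^\prec+p)+(\nu^\succ-p)=-K_G$, which gives~\eqref{eq:refl}. Apply Theorem~\ref{thm:weak} and Remark~\ref{rem:K} with $P=-K_G$.
\end{proof}

\subsection{A Non-Uniform Reflection Invariant Sub-Lattice of $A_3$}\label{sec:A3}
The following example shows that the choice of $K$ matters. Let $L$ be the kernel of the map
\[
\Z^4\to\Z\times\Z/2\times\Z/4,\qquad D\mapsto[D]=(\deg(D),\ D_1+D_3,\ D_2+D_3).
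\]
The points $e_0,e_1,e_2,e_3$ have classes $(1,0,0)$, $(1,1,0)$, $(1,0,1)$, $(1,1,1)$. The classes of non-negative points are therefore $(0,0,0)$ and the classes $(d,a,b)$ with $d\geq1$, $a$ arbitrary and $0\leq b\leq d$. Going through the remaining classes, we find that $r(D)=-1$ and $r(D+e_i)\geq0$ for all $i$, that is $-D\in\Ext(L)$, exactly when $[D]$ is one of
\[
(0,1,0),\qquad(2,0,3),\qquad(2,1,3).
\]
Hence $\gmin=1$ and $\gmax=3$. Twice each of these classes is either zero or $[\one]=(4,0,2)$. So $2c\in L$ for all $c\in\Crit(L)$, and $L$ is reflection invariant with $t=0$.

Theorem~\ref{thm:weak} provides a point $K$ with $0\leq\rho\leq2$, while the bounds of~\cite{AM} are $-4\leq\rho\leq2$. The sums $\nu+\bar\nu$ are $0$ and $-\one$, and the construction of~\cite{AM}, which takes for $-K$ the largest of them, gives $K=0$. For that choice, $\rho(\nu)=-2$ at an extremal point $\nu$ of degree $-2$.

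\section{Concluding Remarks}\label{sec:concl}

\subsection{On the Definition of Extremal Points}\label{sec:def}
In \cite[Definition 2.5]{AM}, an extremal point is a local minimum of the degree on $\Sigma(L)$ among neighbours in the $\ell_\infty$ norm. Such a point is extremal in the sense of Definition~\ref{def:ext}. The converse is implicit in \cite[Theorem 2.6]{AM}, which states that every point of $\Sigma(L)$ dominates an extremal point, and the proofs there rely on it. However, it holds in general only if $\ell_\infty$ is replaced by $\ell_1$, as is done in~\cite{AB}.

The Riemann-Roch theorem itself needs this correction. In the lattice of Section~\ref{sec:A3}, if $[D]=(0,1,0)$, then $D+e_2+e_3-e_0$ has class $(1,0,2)$ and rank $-1$. So $-D$ is not an $\ell_\infty$-local minimum, and only the extremal points of degree $-2$ are. With the $\ell_\infty$ reading, this lattice would be uniform and reflection invariant. Yet it has no Riemann-Roch formula, by Theorem~\ref{thm:RR}.

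\subsection{On the Role of Integrality}
Lemma~\ref{lem:floor} uses that $L\subset\Z^{n+1}$, and the construction of $K$ uses that each $e_i$ has degree one. We therefore make no claim about the non-integral lattices discussed in \cite[Section 8.1]{AM} or about the weighted degrees of~\cite{AB}. The results of~\cite{AM} on the shape of Voronoi cells and on strong reflection invariance are neither used nor reproved here.

\end{document}
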